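# Hilbert series and growth detect Calabi–Yau potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger and Solotar proved that an $N$-Koszul potential algebra is 3-Calabi–Yau if and only if it has the expected Hilbert series. Later criteria replace Koszulity by the vanishing of the socle. We show that no hypothesis is needed, even for twisted potentials on weighted quivers over any field. In the one-vertex case the growth rate alone decides: unless its Gelfand–Kirillov dimension is at most 1, a potential algebra that is not 3-Calabi–Yau grows exponentially faster than expected. On the other hand, no finite part of the Hilbert series suffices, and the Calabi–Yau property of cubic potentials is undecidable.

## 1. Introduction

Let $k$ be a field and $F=k\langle x_1,\dots,x_n\rangle$, with integer degrees $\deg x_i=d_i>0$. Let $\sigma$ be a graded automorphism of $F$, and put $y_i=\sigma(x_i)$. A *twisted potential* is a homogeneous element of degree $\ell>\max d_i$ of the form
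$$\omega=\sum_i x_ir_i=\sum_i r_iy_i .\tag{1}$$
Its algebra is $A=F/(r_1,\dots,r_n)$. An ordinary homogeneous potential $w$ gives the case $\sigma=\mathrm{id}$, with $\omega$ the cyclic sum of $w$ and $r_i=\partial_{x_i}w$.

The algebra $A$ is *twisted 3-Calabi–Yau* if it has a finite resolution by finitely generated projective bimodules, and $\operatorname{Ext}^i_{A^e}(A,A\otimes A)$ is zero for $i\ne3$ and is an invertible bimodule $U$ for $i=3$. We abbreviate this to **CY**. If $\sigma=\mathrm{id}$, then $U\cong A$ by Proposition 2.1, so CY means 3-Calabi–Yau in the usual sense.

Put
$$p(t)=1-\sum_i t^{d_i}+\sum_i t^{\ell-d_i}-t^\ell .$$
Since $p(1)=0$, the least positive root $\theta$ of $p$ satisfies $\theta\le1$. Let $\rho>0$ be the radius of convergence of the Hilbert series $h_A(t)$.

### Previous results

- Berger and Solotar [BS, Theorem 1.1] treat ordinary potentials with all $d_i=1$ and $\ell=N+1$, in characteristic zero. They prove that *if $A$ is $N$-Koszul*, then $A$ is CY if and only if $h_A=1/p$. They ask for an extension to the twisted quiver setting of [BSW].
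- The best criterion I know of says that $A$ is CY if and only if it has the expected Hilbert series *and zero socle*. It is due to Iyudu and Shkarin [IS1, §3] and, for quivers, to Reyes and Rogalski [RR, Lemma 8.6]. It is used in this form in the recent paper [GK].
- Lower bounds for Hilbert series of potential algebras appear in [ISm, IS1, IS2]. For $(n,N)=(3,2)$ and $(2,3)$, in characteristic other than 2 and 3, Corollary B below can be read off from the classification in [IS1].
- In global dimension two, Piontkovski [P] characterized strongly free sets by growth conditions.

### New results

**Theorem A.** *Let $A$ be the algebra of a twisted potential.*

1. *$A$ is CY if and only if $h_A=1/p$.*
2. *If $\dim A=\infty$, then the left and right socles of $A$ are zero, and $p\,h_A-1$ has nonnegative coefficients.*
3. *If $A$ is not CY, then either $\rho<\theta$ or $\operatorname{GKdim}A\le1$. The second alternative occurs only if $\theta=1$ and $p'(1)<0$.*

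In particular, **if $A$ has subexponential growth and $\operatorname{GKdim}A>1$, then $A$ is CY.** The second alternative in (3) does occur, for example for $w=x^3$ and $w=xy^2$ in characteristic zero.

In the setting of [BS] we have $p'(1)=(n-1)(N-1)-2$, which gives the following.

**Corollary B.** *Let $w$ be any homogeneous potential of degree $N+1$ in $n$ variables of degree one, with $n,N\ge2$ and $(n,N)\neq(2,2)$. The following are equivalent:*

- *$A$ is 3-Calabi–Yau;*
- *$h_A(t)=(1-nt+nt^N-t^{N+1})^{-1}$;*
- *$\limsup_m(\dim A_m)^{1/m}\le1/\theta$.*

*The first two conditions are also equivalent when $n=N=2$.*

Next let $Q$ be a finite quiver whose arrows have positive integer degrees $|a|$. An arrow $a:v\to w$ lies in $e_vkQe_w$. Let $\sigma$ be a graded automorphism of $kQ$, and write $\sigma(e_v)=e_{\sigma v}$. For each $a:v\to w$ let $r_a\in e_wkQe_{\sigma v}$ be homogeneous of degree $\ell-|a|>0$, and suppose that $\sum_a ar_a=\sum_a r_a\sigma(a)$.

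**Theorem C.** *Let $A=kQ/(r_a)$, and let $h_v$ be the Hilbert series of $e_vA$. Then $A$ is CY if and only if, for every vertex $v$,*
$$h_v-\sum_{a:v\to w}t^{|a|}h_w+\sum_{b:u\to v}t^{\ell-|b|}h_{\sigma u}-t^\ell h_{\sigma v}=1.\tag{2}$$

This removes the socle hypothesis from [RR, Lemma 8.6], and it uses only the row sums of the matrix Hilbert series. It gives the extension requested in [BS] in dimension three. Higher dimensions are not treated here.

**Theorem D.** *Let $\operatorname{char}k=0$.*

1. *There is an affine line $(w_\mu)_{\mu\in k}$ of cubic potentials in 18 variables such that $w_\mu$ is CY exactly when $\mu\notin\{1,2,4,8,\dots\}$. For $\mu=2^m$, the Hilbert series first differs from $1/p$ in degree $m+3$. Hence the CY locus is not Zariski constructible, and no fixed finite set of coefficients of $h_A$ detects it.*
2. *For some $n$, no algorithm decides whether a cubic potential in $n$ variables over $\mathbb Q$ is CY.*

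**Conventions.** Modules are graded, and are left modules unless stated otherwise. Elements are homogeneous. Hom and Ext are summed over all degrees, and $*$ denotes the graded dual. We put $\mathfrak m=A_{>0}$. The socle of a module is the set of elements killed by $\mathfrak m$. Each $A_{\ge d}$ is a finitely generated left ideal.

Condition (1) is left–right symmetric: $A^{\rm op}$ is again the algebra of a twisted potential, with the same $p$.

## 2. Two complexes

This section is essentially known (compare [BS, BSW, IS1]). We include it in the generality we need.

Write $r_i=\sum_jM_{ij}y_j$ in $F$. By (1), $r_j=\sum_ix_iM_{ij}$. Regard $x$ as a row and $y$ as a column. For a module $T$ we get a complex in cohomological degrees $0,\dots,3$:
$$K(T):\qquad T\xrightarrow{\ y\ }\bigoplus_jT(d_j)\xrightarrow{\ M\ }\bigoplus_iT(\ell-d_i)\xrightarrow{\ x\ }T(\ell).$$

The last two maps of $K(A)$ are the standard beginning of a free resolution of the right module $k$, given by generators and relations. So, up to shift,
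$$H^3K(T)=T/\mathfrak mT,\qquad H^2K(T)=\operatorname{Tor}_1^A(k,T).$$

Likewise, the left module $k$ has a free resolution beginning with $A^n\xrightarrow{\cdot M}A^n\xrightarrow{\cdot y}A$, and the row $x$ lies in the kernel of $\cdot M$. Hence $H^iK(T)=\operatorname{Ext}^i_A(k,T)$ for $i=0,1$, and $\operatorname{Ext}^2_A(k,T)$ embeds in $H^2K(T)$. Taking $T=A$ and using induction on length, we get
$$\operatorname{Ext}^2_A(Y,A)=0\quad\text{for every finite-dimensional module }Y.\tag{3}$$

Put $\Sigma=\operatorname{Hom}_A(k,A)$, the left socle of $A$, and $E=\operatorname{Ext}^1_A(k,A)$. The Euler characteristic of $K(A)$ gives
$$p\,h_A=1+t^\ell(h_E-h_\Sigma).\tag{4}$$

For an $A$-bimodule $P$, define a complex in degrees $0,\dots,3$:
$$D(P):\qquad P\to\operatorname{Der}_k(F,P)\to P^n\to P .$$
The maps are
$$u\mapsto(f\mapsto fu-uf),\qquad \delta\mapsto(\delta r_i)_i,\qquad (u_i)\mapsto\sum_i(x_iu_i-u_iy_i).$$
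Applying $\delta$ to (1) shows that this is a complex. It is an exact functor of $P$, and its $H^0$ and $H^1$ are Hochschild cohomology. In particular,
$$H^iD(\operatorname{Hom}_k(Y,T))=\operatorname{Ext}^i_A(Y,T)\qquad(i=0,1)$$
for finite-dimensional $Y$. Evaluating derivations on the $y_j$ identifies $D(\operatorname{Hom}_k(k,T))$ with $K(T)$.

**Proposition 2.1.** *$A$ is CY if and only if $\Sigma=E=0$. In that case, if $\sigma=\mathrm{id}$, then $U\cong A$.*

*Proof.* If $A$ is CY, then
$$\operatorname{RHom}_A(k,A)\simeq\operatorname{RHom}_{A^e}(A,A\otimes k)\simeq (k\otimes_AU)[-3],$$
so $\Sigma=E=0$.

Conversely, suppose $\Sigma=E=0$, so that $K(A)$ resolves $k$. We have $D(-)=\operatorname{Hom}_{A^e}(C,-)$, where $C$ is a complex of free bimodules of ranks $1,n,n,1$, augmented to $A$ by multiplication. The formulas above give $k\otimes_AC\cong K(A)$, up to signs and shifts. By the graded Nakayama lemma, $C$ resolves $A$. So $D(A\otimes A)$ computes $\operatorname{Ext}_{A^e}(A,A\otimes A)$.

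Filter $D(A\otimes A)$ by the subcomplexes $D(A\otimes A_{\ge j})$. This filtration is finite in each internal degree, and its quotients are $K(A)\otimes A_j$. So the only cohomology is $U=H^3$, and $h_U=t^{-\ell}h_A$.

The class $u$ of $1\otimes1$ generates $U$ as a bimodule and satisfies $ux_i=y_iu$. Hence $U=Au=uA$. By its Hilbert series, $U$ is free on $u$ on each side. It is therefore invertible, and it is isomorphic to $A$ if $y_i=x_i$. ∎

## 3. The socle and the Hilbert series

The two error terms in (4) can never cancel. The argument is in the spirit of the classical socle arguments of Auslander–Buchsbaum and Bass.

**Lemma 3.1.** *If $\Sigma\neq0$, then $E=0$ and $A$ is finite-dimensional.*

*Proof.* Let $0\ne s\in\Sigma$ have degree $m$, and put $Y=A/A_{>m}$. The simple module $ks$ embeds in $Y$. By (3), the restriction map
$$\operatorname{Ext}^1_A(Y,A)\to\operatorname{Ext}^1_A(ks,A)$$
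is surjective. It is also zero, because $ks\to Y$ factors through the projective module $A$. Hence $E=0$.

It follows that $\operatorname{Ext}^1_A(-,A)$ vanishes on all finite-dimensional modules. Let $0\ne a\in A_j$. Then $ka$ is a submodule of $A/A_{>j}$, and the homomorphism $ka\to A$, $a\mapsto s$, extends to $A/A_{>j}$. If $b$ is the image of $1$, then $s=ab$. So $j\le m$. ∎

**Proof of Theorem A(1) and (2).** By (4), $h_A=1/p$ if and only if $h_E=h_\Sigma$. By Lemma 3.1 this means $E=\Sigma=0$, so Proposition 2.1 gives (1).

If $\dim A=\infty$, Lemma 3.1 applied to $A$ and $A^{\rm op}$ shows that both socles vanish. Then (4) becomes
$$p\,h_A=1+t^\ell h_E,\tag{5}$$
which proves (2). ∎

If $\dim A<\infty$, then $\Sigma\ne0$, so $E=0$. Setting $t=1$ in (4) gives $\dim\Sigma=1$, so $p\,h_A=1-t^m$ for some $m>0$. Hence $\theta=1$ and $p'(1)<0$. This proves Theorem A(3) for finite-dimensional $A$.

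**In Sections 4 and 5, $A$ is infinite-dimensional and not CY.** Then $\rho\le1$, and (5) shows that $p>0$ on $[0,\rho)$.

## 4. Exponential growth

We use the failure of the CY property through the following lemma.

**Lemma 4.1.** *There is a module $X\supseteq A$, finite-dimensional in each degree, such that $X/A$ vanishes in large degrees and $\mathfrak mX=X$.*

*Proof.* By (5) for $A^{\rm op}$ and Theorem A(1), there is a nonzero class $\xi_0\in\operatorname{Ext}^1_{A^{\rm op}}(k,A)$. The right modules $Y_j=(A/A_{>j})^*$ form an increasing chain with union $A^*$, and the socle of $A^*$ is $Y_0=k$.

By (3) for $A^{\rm op}$, we can lift $\xi_0$ successively to compatible classes $\xi_j\in\operatorname{Ext}^1_{A^{\rm op}}(Y_j,A)$. The corresponding extensions embed in one another. Their union is an exact sequence of right modules
$$0\to A(c)\to Z\to A^*\to0$$
for some integer $c$.

The module $Z$ has zero socle. Indeed, a nonzero socle element cannot lie in $A(c)$, by Theorem A(2). It would therefore map to a generator of $Y_0$ and split $\xi_0$.

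Put $X=Z^*$. Then $X$ contains $A$ with quotient $A(c)^*$, and $X/\mathfrak mX$ is dual to the socle of $Z$. ∎

**Proposition 4.2.** *If $\rho<1$, then $p(\rho)>0$. Hence $\rho<\theta$.*

*Proof.* Put $c=\dim X_0$, and choose $d$ with $c\rho^d<1$. Since $X=\mathfrak m^dX$, the space $X_0$ has a basis of products $bv$ with $b\in A_{\ge d}$ and $v\in X$. So we can write
$$1=\sum_{i=1}^cb_iv_i,\qquad \deg b_i=-\deg v_i\ge d .$$
The number of terms does not depend on $d$.

Choose $L=A_{\ge j}$ with $Lv_i\subseteq A$ for all $i$. Define $q_i\in\operatorname{Hom}_A(L,A)$ by $q_i(f)=fv_i$. The map
$$A\to\operatorname{Hom}_A(L,A)^c,\qquad a\mapsto(q_ia)_i$$
is injective. Indeed, if all $q_ia=0$, then $fa=\sum_iq_i(fb_i)a=0$ for all $f\in L$, and so $a=0$ because $\Sigma=0$. Hence, for $0<t<\rho$,
$$h_A(t)\le c\,t^d\,h_{\operatorname{Hom}(L,A)}(t).$$

The exact sequence $A\to\operatorname{Hom}_A(L,A)\to\operatorname{Ext}^1_A(A/L,A)$ and a composition series of $A/L$ give
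$$h_{\operatorname{Hom}(L,A)}(t)\le h_A(t)+h_{A/L}(t^{-1})\,h_E(t).$$
By (5), $h_E(t)\le t^{-\ell}p(t)h_A(t)$. Combine these inequalities, divide by $h_A(t)$, and let $t\to\rho$:
$$1\le c\rho^d\left(1+\rho^{-\ell}h_{A/L}(\rho^{-1})\,p(\rho)\right).$$
Since $c\rho^d<1$, we get $p(\rho)>0$. ∎

## 5. Subexponential growth

The next proposition completes the proof of Theorem A. It is analogous to the fact that a finitely generated group of subexponential growth with more than one end is virtually cyclic.

**Proposition 5.1.** *If $\rho=1$, then $\operatorname{GKdim}A=1$, $\theta=1$ and $p'(1)<0$.*

Extending the field preserves $h_A$. By Theorem A(1) it preserves our hypotheses, so we may assume that $k$ is algebraically closed. Steps 1–5 prove that
$$\liminf_{t\to1^-}\,(1-t)h_A(t)<\infty,\tag{6}$$
and Step 6 deduces the proposition.

### Step 1. A rank function

Fix a sequence $t_i\to1^-$ and a nonprincipal ultrafilter on its indices. For a subquotient $T$ of a finitely generated module, let $\operatorname{rk}T$ be the limit of the bounded sequence $h_T(t_i)/h_A(t_i)$ along the ultrafilter. This rank is nonnegative, additive on short exact sequences, and invariant under shifts. It vanishes on finite-dimensional modules, and $\operatorname{rk}A=1$.

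For $a\in A$ put $\|a\|=\operatorname{rk}(Aa)$. Then
$$\|a+a'\|\le\|a\|+\|a'\|,\qquad\|ba\|\le\|a\|.$$
The elements with $\|a\|=0$ therefore span a proper left ideal $J$. Every finitely generated submodule of $J$ has rank zero.

Let $B$ be the module $A/J$. The function $\|\cdot\|$ descends to $B$ and is positive on nonzero elements. The module $B$ has zero socle: if $\mathfrak ma\subseteq J$, then the finitely generated module $\mathfrak ma$ has rank zero, so $\|a\|=0$.

For each $j$, the function $\|\cdot\|$ is bounded away from zero on $B_j\setminus\{0\}$. To see this, consider the span of $\{u\in B_j:\|u\|<\varepsilon\}$. These spans stabilize as $\varepsilon\to0$. An element $u$ of the stable span satisfies $\|u\|\le\varepsilon\dim B_j$ for every $\varepsilon>0$, so $u=0$.

Let $I$ be the graded injective hull of $B$. It has zero socle. For a submodule $T\subseteq B$ put
$$T^{\rm sat}=\{v\in I: A_{\ge d}\,v\subseteq T\text{ for some }d\}.$$

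### Step 2. Triangular systems

A *triangular system* is a sequence of pairs $(b_i,v_i)\in A\times B^{\rm sat}$ such that $b_iv_i\ne0$ for all $i$, and $b_iv_j=0$ for $i<j$. We claim that a finite triangular system with all $b_iv_i\in B$ satisfies
$$\sum_i\|b_iv_i\|\le1.\tag{7}$$

Put $T=B+\sum_iAv_i$. The module $T/B$ is finite-dimensional. Like $k$, it has a free resolution that is finitely generated in homological degrees $\le2$. So $\operatorname{Ext}^1_A(T/B,-)$ commutes with direct limits.

Now $B$ is the direct limit of the modules $A/J_0$ with $J_0\subseteq J$ finitely generated. Hence, for some such $J_0$, there is an extension $\tilde T\supseteq A/J_0$ with quotient $T/B$ whose pushout along $A/J_0\to B$ is $T$. Thus $T=\tilde T/(J/J_0)$. Lift each $v_i$ to $\tilde v_i\in\tilde T$.

Put $L_i=Ab_1+\dots+Ab_i$, with $L_0=0$. The module $L_{i-1}\tilde v_i$ is a finitely generated submodule of $J/J_0$, so it has rank zero. The element $b_i\tilde v_i\in A/J_0$ generates a module of rank $\|b_iv_i\|$. Therefore
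$$\operatorname{rk}(L_i/L_{i-1})\ge\operatorname{rk}(L_i\tilde v_i/L_{i-1}\tilde v_i)\ge\|b_iv_i\|.$$
Summing over $i$ proves (7).

### Step 3. The dimensions $\dim B_m$ are bounded

Take $X$ from Lemma 4.1. Extend $A\to B\subseteq I$ to a map $X\to I$, and let $W$ be its image. Then $B\subseteq W\subseteq B^{\rm sat}$ and $\mathfrak mW=W$. Each $W_j$ is finite-dimensional, and $W_j=B_j$ for large $j$.

Since $W$ has zero socle and all $d_i<\ell$, every nonzero element of $W_{\le m}$ has a nonzero left multiple with degree in $[m,m+\ell]$. This implies:

> $(\ast)$ For each $m$ there is a bound $C(m)$ on the length of triangular systems with $v_i\in W$ and $\deg(b_iv_i)\le m$.

Indeed, we may assume that $m$ is large. Replacing the $b_i$ by left multiples, we may assume that each $b_iv_i$ is a nonzero element of one of $B_m,\dots,B_{m+\ell}$. Now apply (7) and the lower bound from Step 1.

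We use $(\ast)$ three times.

**(a) The dimensions $\dim W_j$ for $j\le0$ are bounded by a constant $c_1$.** Let $c_0=\max_{0\le i\le\ell}\dim W_i$. Choose $0\ne v_1\in W_j$, and choose $b_1$ so that $b_1v_1$ is nonzero with degree in $[0,\ell]$. The kernel of $b_1$ on $W_j$ has codimension at most $c_0$. Choose $v_2\neq0$ in this kernel, and continue with the successive common kernels until they vanish. This gives a triangular system of length at least $\dim W_j/c_0$. So $\dim W_j\le c_0C(\ell)$.

**(b) If $a\in A\setminus J$, then $aW_{\le-d}\neq0$ for every $d\ge1$.** Suppose that $aW_{\le-d}=0$. The class $\bar1\in B$ satisfies $a\bar1\ne0$, and $\bar1\in\mathfrak m^jW$ for every $j$. So there are infinitely many pairs $(b_i,v_i)\in A\times W$ with
$$ab_iv_i\ne0,\qquad \deg v_i=-\deg b_i,\qquad\deg b_{i+1}\ge\deg b_i+d.$$
For $i<j$ we have $b_iv_j\in W_{\le-d}$, so $ab_iv_j=0$. The pairs $(ab_i,v_i)$ form an infinite triangular system whose products $ab_iv_i$ all have degree $\deg a$. This contradicts $(\ast)$.

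**(c) We have $\dim B_m\le c_1C(0)$ for all $m$.** Let $V$ be a complement of $J_m$ in $A_m$, and choose $0\ne b_1\in V$. By (b), there is $v_1\in W$ with $0\ne b_1v_1\in W_{\le0}$. By (a), the subspace $\{b\in V:bv_1=0\}$ has codimension at most $c_1$. Choose $b_2\ne0$ in it, and continue. Read in reverse order, the pairs form a triangular system of length at least $\dim B_m/c_1$. Now apply $(\ast)$.

### Step 4. A periodic submodule of $B$

Among the nonzero cyclic submodules of $B$, choose $S=Au$ minimizing
$$\limsup_m\,(\dim S_m+\dots+\dim S_{m+\ell}).$$
This is a finite integer by Step 3. An infinite-dimensional finitely generated module cannot vanish in $\ell+1$ consecutive large degrees. So, by minimality, every nonzero submodule of $S$ has finite codimension. Also $\dim S=\infty$, since $B$ has zero socle.

Put $\varepsilon=\|u\|>0$. Every nonzero $u'\in S$ satisfies $\|u'\|\ge\varepsilon$. Indeed, $A_{\ge d}u\subseteq Au'$ for some $d$. For lifts to $A$ this gives $A_{\ge d}\tilde u\subseteq A\tilde u'+J_0$, with $J_0\subseteq J$ finitely generated. Taking ranks gives the inequality.

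Let $\operatorname{QGr}A$ be the category of graded modules modulo those in which every element is killed by some $A_{\ge d}$. For finitely generated $T$ and for $T'$ with zero socle, the morphisms $T\to T'$ in this category are $\varinjlim_d\operatorname{Hom}_A(T_{\ge d},T')_0$; see [AZ].

In $\operatorname{QGr}A$ the object $S$ is simple. Its endomorphism ring is a division algebra, and it is the direct limit of the finite-dimensional algebras $\operatorname{End}_A(S_{\ge d})_0$. Since $k$ is algebraically closed, this ring is $k$.

Right multiplication embeds $(S^{\rm sat})_m$ in the space of morphisms $A\to S(m)$. Suppose that nonzero elements $v_1,\dots,v_\nu\in S^{\rm sat}$, of degrees $m_1,\dots,m_\nu$, satisfy one of the following conditions:

- they have the same degree and are linearly independent;
- the objects $S(m_i)$ are pairwise nonisomorphic in $\operatorname{QGr}A$.

By Schur's lemma, the map $A\to\bigoplus_iS(m_i)$ that they define is an epimorphism in $\operatorname{QGr}A$. It is therefore surjective in large degrees. So there are $b_i\in A$ with $b_iv_j=0$ for $i\ne j$ and $0\neq b_iv_i\in S$. By (7), $\nu\le1/\varepsilon$.

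The first case gives
$$\dim(S^{\rm sat})_m\le1/\varepsilon\quad\text{for all }m\in\mathbb Z.\tag{8}$$
Since $S_m\ne0$ for infinitely many $m$, the second case gives $S\cong S(s)$ in $\operatorname{QGr}A$ for some $s>0$. So for large $d$ there is an $A$-linear isomorphism $z:S_{\ge d}\to S_{\ge d+s}$ of degree $s$.

Put $\hat S=S_{\ge d}[z^{-1}]$. This is a module over $A\otimes k[z^{\pm1}]$, free of finite rank over $k[z^{\pm1}]$. It agrees with $S$ in degrees $\ge d$. By periodicity, $\hat S$ has zero socle and $\mathfrak m\hat S=\hat S$. Since $I$ is injective, the inclusion $S_{\ge d}\subseteq I$ extends to a map $\hat S\to I$. This map is injective because $\hat S$ has zero socle, and its image lies in $S^{\rm sat}$.

### Step 5. An Euler characteristic

For a finite-dimensional module $Y$, put
$$\mathcal H^i(Y)=H^iD(\operatorname{Hom}_k(Y,\hat S)),$$
and let $\beta_i(Y)$ be its rank over $k[z^{\pm1}]$.

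We have $\mathcal H^0(k)=\mathcal H^3(k)=0$. By induction on length, $\mathcal H^0(Y)=\mathcal H^3(Y)=0$ for all $Y$. This has two consequences:

- Since $1-n+n-1=0$, we have $\beta_1(Y)=\beta_2(Y)$.
- For a submodule $Y'\subseteq Y$, the map $\mathcal H^2(Y)\to\mathcal H^2(Y')$ is surjective.

Take $Y=A/A_{>j}$ and $Y'=A_j$. Then
$$\mathcal H^1(Y)=\operatorname{Ext}^1_A(Y,\hat S)=\operatorname{Hom}_A(Y,I/\hat S)\subseteq S^{\rm sat}/\hat S .$$
By (8), $\beta_1(Y)\le s/\varepsilon$. As $Y'$ is a sum of $\dim A_j$ shifted copies of $k$, we obtain
$$\dim A_j\cdot\beta_2(k)\le\beta_2(Y)=\beta_1(Y)\le s/\varepsilon\qquad\text{for all }j.$$
If $\beta_2(k)>0$, the dimensions $\dim A_j$ are bounded, and (6) holds.

Suppose that $\beta_2(k)=0$. Graded $k[z^{\pm1}]$-modules are free, so $H^2K(\hat S)=0$. The complexes $K(S)$ and $K(\hat S)$ agree in large degrees, so $\operatorname{Tor}^A_1(k,S)$ is finite-dimensional. Hence the left annihilator $L$ of $u$ is finitely generated.

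The kernel of $A\tilde u\to S$ is $L\tilde u$, a finitely generated submodule of $J$. It has rank zero, so $\operatorname{rk}S=\|u\|>0$. But $(1-t)h_S(t)$ is bounded on $(0,1)$ by Step 3. So (6) holds in this case too.

### Step 6. Conclusion

By (5),
$$1+t^\ell h_E(t)=\frac{p(t)}{1-t}\cdot(1-t)h_A(t).$$
The left side has nonnegative integer coefficients. By (6), it is bounded along a sequence $t\to1^-$, so it is a polynomial. It is also at least $1$, so (6) forces $p'(1)\ne0$.

Since $p>0$ on $[0,1)$, we get $\theta=1$ and $p'(1)<0$. It follows that $(1-t)h_A(t)$ is bounded on $(0,1)$. Taking $t=1-1/m$ gives $\dim A_{\le m}=O(m)$, so $\operatorname{GKdim}A=1$. This proves Proposition 5.1 and Theorem A. ∎

## 6. Quivers: proof of Theorem C

Fix a vertex $v$. For $a:v\to w$ write $r_a=\sum_{b:u\to v}M_{ab}\,\sigma(b)$. As before, $r_b=\sum_{a:v\to w}aM_{ab}$. Omitting shifts, we get a complex
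$$K_v:\quad e_{\sigma v}A\xrightarrow{(\sigma b)}\bigoplus_{b:u\to v}e_{\sigma u}A\xrightarrow{\ M\ }\bigoplus_{a:v\to w}e_wA\xrightarrow{(a)}e_vA .$$

Its last two maps begin a projective resolution of the simple right module at $v$. Its first two maps are dual to the beginning of a projective resolution of the simple left module $S_{\sigma v}$. As in Section 2,
$$H^0K_v=\operatorname{Hom}_A(S_{\sigma v},A),\qquad H^1K_v=\operatorname{Ext}^1_A(S_{\sigma v},A),\qquad \operatorname{Ext}^2_A(S_{\sigma v},A)\subseteq H^2K_v=0.$$
So (3) holds, and the left side of (2) equals $1+t^\ell(h_{H^1K_v}-h_{H^0K_v})$.

Suppose that $H^0K_v\ne0$. Then $A$ has a submodule $ks$ isomorphic to a shift of $S_{\sigma v}$. The first paragraph of the proof of Lemma 3.1 gives $\operatorname{Ext}^1_A(ks,A)=0$, that is, $H^1K_v=0$. Hence (2) holds at $v$ if and only if $H^0K_v=H^1K_v=0$.

It remains to see that this vanishing for all $v$ is equivalent to the CY property. We follow Proposition 2.1. If $A$ is CY, then $\operatorname{RHom}_A(S_v,A)\simeq(S_v^*\otimes_AU)[-3]$, which gives the vanishing.

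For the converse, use $A_0$-linear derivations to define $D$. The corresponding complex of projective bimodules is
$$C:\quad\bigoplus_vAe_v\otimes e_{\sigma v}A\to\bigoplus_{a:v\to w}Ae_w\otimes e_{\sigma v}A\to\bigoplus_{a:v\to w}Ae_v\otimes e_wA\to\bigoplus_vAe_v\otimes e_vA .$$
We have $A_0\otimes_AC\cong\bigoplus_vK_v$, so $C$ resolves $A$.

The $j$-th quotient in the filtration of $D(A\otimes A)$ is a sum of $\dim A_j$ shifted complexes $K_v$. So the only cohomology is $U=H^3$, with total Hilbert series $t^{-\ell}h_A$. The class $u$ of $\sum_ve_v\otimes e_{\sigma v}$ generates $U$, and $uf=\sigma(f)u$ for $f\in kQ$. Hence $U$ is free on $u$ on each side, and it is invertible. ∎

## 7. No finite test: proof of Theorem D

In this section all variables have degree one. Let
$$R=k\langle x_1,\dots,x_g\rangle/(f_1,\dots,f_r)$$
with the $f_j$ quadratic. Adjoin variables $z_1,\dots,z_r$, $q_1,\dots,q_g$ and $a,b,c,d$, so that $n=2g+r+4$. Put
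$$w=\sum_jz_jf_j+\sum_i(x_ibq_i+aq_i^2)+b^2d+acd+adc .$$

**Proposition 7.1.** *The algebra $A$ of this potential satisfies*
$$\frac1{h_A}-p=\frac1{h_R}-(1-gt+rt^2).$$
*Hence $A$ is CY if and only if $h_R=(1-gt+rt^2)^{-1}$.*

*Proof.* Use a degree-lexicographic order with $a>b>c>d>q_i>x_i,z_j$. The relations of $A$ are the $f_j$ and the following, each with its leading word written first:
$$\begin{aligned}
\partial_aw&=cd+dc+\textstyle\sum_i q_i^2,&\qquad\partial_bw&=bd+db+\textstyle\sum_i q_ix_i,\\
\partial_cw&=ad+da,&\partial_dw&=ac+ca+b^2,\\
\partial_{q_i}w&=aq_i+q_ia+x_ib,&\partial_{x_i}w&=bq_i+(\text{terms in the }x\text{'s and }z\text{'s}).
\end{aligned}$$

Add these $2g+4$ relations to a Gröbner basis of $R$. The only new ambiguity is $acd$. We resolve it with the identity $\sum_v[v,\partial_vw]=0$, summed over all variables, as is done for the examples in [IS1]. This identity expresses $a\,\partial_aw-(\partial_dw)\,d$ as a combination of multiples of relations, all with leading word smaller than $acd$. By the diamond lemma [B], we have a Gröbner basis of $A$.

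So $A$ has the Hilbert series of the free product $R*k\langle z_1,\dots,z_r\rangle*G$, where
$$G=k\langle a,b,c,d,q_1,\dots,q_g\rangle/(cd,\ bd,\ ad,\ ac,\ aq_i,\ bq_i).$$
The relations of $G$ have just one overlap, so Anick's resolution [A2] gives
$$1/h_G=1-(g+4)t+(2g+4)t^2-t^3.$$
The free product formula $1/h_A=1/h_R+(1-rt)+1/h_G-2$ now gives the stated identity. The last assertion follows from Theorem A(1). ∎

**Proof of Theorem D(1).** We use Anick's idea [A1] of encoding an exponential equation in a Hilbert series. Let
$$R_\mu=k\langle u,v,x,s,e\rangle/\big(ux-xu,\ \ vx-2xv,\ \ s(u-v),\ \ (u-\mu v)e\big),$$
with a degree-lexicographic order in which $u>v>x$.

Put $g_m=sx^m(u-2^mv)$. The ambiguity $sx^mux$ produces $g_{m+1}$, and the ambiguity $sx^mue$ produces $(\mu-2^m)sx^mve$. There are no other ambiguities. So the leading words of a Gröbner basis are
$$ux,\qquad vx,\qquad ue,\qquad sx^mu\ \ (m\ge0),\qquad sx^mve\ \ (m\ge0,\ 2^m\ne\mu).$$

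Their overlaps are $sx^mux$ and $sx^mue$ for $m\ge0$. There are no longer Anick chains, since no leading word begins with $x$ or $e$. By [A2],
$$\frac1{h_{R_\mu}}=1-5t+4t^2-\sum_{m\ge0,\ 2^m=\mu}t^{m+3}.$$

Apply Proposition 7.1 with $g=5$ and $r=4$. It gives potentials $w_\mu$ in 18 variables, depending affinely on $\mu$. We have $1/h_A=p-t^{m+3}$ if $\mu=2^m$, and $1/h_A=p$ otherwise. A constructible subset of a line is finite or cofinite, so the CY locus is not constructible. ∎

**Proof of Theorem D(2).** Anick [A1, Theorem 3.1] proved the following (see also [P, §4]). For some $g$ and $r$, no algorithm decides, given quadratic elements $f_1,\dots,f_r\in\mathbb Q\langle x_1,\dots,x_g\rangle$, whether they are strongly free, that is, whether $h_R=(1-gt+rt^2)^{-1}$. Proposition 7.1 reduces that problem to deciding whether a cubic potential in $2g+r+4$ variables is CY. ∎
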